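# Optimal Deployment of Linear Cellular Networks under Arbitrary Fading – A Convexity Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular grids of Base Stations (BSs) are widely used as a best case for cellular performance, although their optimality under aggregate interference has rested on simulations. In this paper, we settle the question for networks on the line. With power-law path loss, equally spaced BSs with cyclic frequency reuse maximize the downlink coverage probability among all stationary deployments and frequency plans of the same density. This holds for every threshold, path-loss exponent, noise power and joint fading distribution, so the same network maximizes the average rate. We also determine exactly which smooth path-loss functions $\ell$ have this property: $-\ell/\ell'$ must be convex and vanish at the origin. For power laws, we identify all the single-band optimizers and show that, under the usual fading models, the regular network also maximizes the meta distribution and every quantile of the per-user ergodic rate. In three dimensions, we show that no deployment is optimal for all operating conditions. The planar problem is not resolved here.

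## I. Introduction

Where BSs should be placed is a basic question of cellular network design. The accepted answer is that they should form a regular grid. This is difficult to prove, because moving one BS changes both the cell boundaries and the interference at every point of the network.

### A. Grid Models as Performance Benchmarks

Since [1] and [2], it has been customary to locate real networks between a pessimistic model, the Poisson Point Process (PPP), and an optimistic one, the regular grid; see [3] for a tutorial. The distance between a deployment and the PPP is often summarized by its deployment gain. In [4], for example, the simulated gain of the triangular lattice, about 3.4 dB, is described as the largest achievable. Such statements express a conjecture: *among all stationary deployments of a given density, the regular one has the best distribution of the Signal-to-Interference-plus-Noise Ratio (SINR).*

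### B. Linear Cellular Networks

The one-dimensional form of the conjecture concerns networks along roads, railways and tunnels. Interference and scheduling in one-dimensional lattices are studied in [5]. The closest work to ours is [6], where the coverage of regular and irregular one-dimensional networks is computed and compared. The reception zones of a fixed linear network are examined in [7], and perturbed lattices in higher dimensions in [8]. These papers analyze particular deployments or families of deployments. We are not aware of a published result that compares the lattice with all stationary competitors under aggregate interference, even on the line.

### C. Optimality of Regular Deployments: Prior Work and Contribution

Two classical results are related to the conjecture. Without interference, it becomes a covering problem, which is elementary on the line and is solved in the plane by the moment theorem of Fejes Tóth [9]. For an energy that is a sum of convex pair potentials, equal spacing on the line is optimal by Jensen's inequality [10]. Neither result applies to the coverage probability, which depends jointly on the serving distance and on all the interferers.

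We borrow the averaging idea of [10], but apply it to the *reach* of a BS, that is, the length of the interval that it covers on one side when the fading is frozen. The reach turns out to be a concave function of the positions of the other BSs. The calculation behind this fact adapts the treatment of quasi-arithmetic means in [11, Sec. 3.16]. It leads to the following results:

1. the regular network is optimal for all fading laws and operating conditions if and only if the path loss satisfies an explicit condition, which every power law does (Theorem 1);
2. for power laws and one band, the optimizer is unique, up to scaling in the noiseless case (Theorem 2);
3. the optimality extends to the distribution of performance across users (Theorem 3).

### D. Organization

Section II introduces the model. Section III deals with coverage and average rate, and Section IV with individual users. Section V gives closed-form examples and discusses higher dimensions, and Section VI concludes. The longer proofs are in the appendices.

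## II. System Model and Problem Statement

*Notation:* $\mathcal M_X(z)=\mathbb E\{e^{-zX}\}$ is the Moment Generating Function (MGF) of $X$. We write $X\le_{\rm cx}X'$ if $\mathbb E\{\varphi(X)\}\le\mathbb E\{\varphi(X')\}$ for all convex $\varphi$. The supremum of an empty set is zero. A star marks quantities of the regular network.

### A. Deployment Model

A *deployment* is a stationary, simple and almost surely non-empty point process $\Phi$ on $\mathbb R$ with density $\lambda\in(0,\infty)$. Each BS transmits with unit power in one of $F\ge1$ bands. The bands are jointly stationary with $\Phi$ and may depend on the positions in any way. Ergodicity is not assumed.

The *regular network* $\Phi^*$ has spacing $1/\lambda$, uses the bands cyclically, and is shifted uniformly over its period.

### B. Association and Channel Model

The typical user is at the origin and is served by the nearest BS, at distance $x$. Call *forward* the direction from this BS to the user. The following distances are measured from the serving BS:

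- $G$, to the next BS of any band in the forward direction;
- $D_j$ and $D_{-j}$, for $j\ge1$, to the $j$-th co-channel BS in the forward and backward directions.

We call $(G,D)$ the *geometry*. Then $x\le G/2\le D_1/2$, and the interferers are at distances

$$u_j(x)=D_j-x,\qquad u_{-j}(x)=D_{-j}+x,\qquad j\ge1, \tag{1}$$

from the user. All these distances are at least $x$. With noise power $\sigma^2\ge0$,

$$\mathrm{SINR}=\frac{g_0\,\ell(x)}{\sigma^2+\sum_{j\ne0}g_j\,\ell(u_j(x))}\in[0,\infty]. \tag{2}$$

The gains $g_0>0$ and $g_j\ge0$ are finite and independent of the deployment. Their joint law is otherwise arbitrary. This includes independent and identically distributed (i.i.d.) fading, equi-correlated shadowing, and different laws for the useful and interfering links.

The path-loss function $\ell:(0,\infty)\to(0,\infty)$ is twice continuously differentiable, with $\ell'<0$ and $\ell(\infty)=0$. Put

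$$h(r)=-\ell(r)/\ell'(r),$$

so that $r/h(r)$ is the local path-loss exponent. The relevant condition is

$$h\text{ is convex on }(0,\infty)\quad\text{and}\quad h(0^+)=0. \tag{H}$$

The power law $\ell(r)=r^{-\alpha}$ has $h(r)=r/\alpha$ and satisfies (H).

### C. Problem Statement

For given $\lambda$ and $F$, we wish to maximize

$$\mathrm P_{\rm cov}(\theta)=\Pr\{\mathrm{SINR}\ge\theta\},\qquad \mathcal R=\frac1F\,\mathbb E\{\ln(1+\mathrm{SINR})\}$$

over all deployments. Let $\mathbb E^0$ denote expectation under the Palm law $\mathrm P^0$ of a typical BS, with the forward direction chosen by an independent fair coin. Stationarity is used only through the following lemma.

**Lemma 1.** For every measurable $\varphi\ge0$,

$$\mathbb E\{\varphi(x,G,D)\}=2\lambda\,\mathbb E^0\left\{\int_0^{G/2}\varphi(x,G,D)\,dx\right\}. \tag{3}$$

Moreover,

$$\mathbb E^0\{G\}=\frac1\lambda=G^*,\qquad \mathbb E^0\{D_j\}\le\frac{|j|F}{\lambda}=D_j^*. \tag{4}$$

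*Proof:* Equation (3) is the Palm inversion formula [12, Ch. 1] applied to the two halves of a cell. Taking $\varphi=1$ gives the first part of (4).

Let band $c$ have density $\lambda_c>0$. The Palm mean of its gap is $1/\lambda_c$ times the probability that the band is non-empty. Its gaps form a stationary sequence under its Palm law, so the mean of $D_j$ under that law is at most $|j|/\lambda_c$. Averaging over the bands with weights $\lambda_c/\lambda$ gives the second part. □

## III. Coverage Probability and Average Rate

The main result is the following.

**Theorem 1.** The inequality

$$\mathrm P_{\rm cov}(\theta)\le \mathrm P^*_{\rm cov}(\theta) \tag{5}$$

holds for all $\lambda$, $F$, $\sigma^2$, $\theta>0$, all laws of the gains and all deployments if and only if $\ell$ satisfies (H). In particular, it holds for every power law.

*Proof:* See Appendix A for sufficiency and Appendix B for necessity. □

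**Remark 1.** The optimization is joint over positions and frequency plans. Under (H), no plan, including random reuse and plans adapted to the positions, improves on cyclic reuse over the lattice.

**Remark 2.** Consider the two-slope law $\ell(r)=r^{-\alpha_0}(1+r)^{\alpha_0-\alpha_1}$, with near and far exponents $\alpha_0,\alpha_1>0$. Here

$$h(r)=\frac{r(1+r)}{\alpha_0+\alpha_1r},\qquad h''(r)=\frac{2\alpha_0(\alpha_0-\alpha_1)}{(\alpha_0+\alpha_1r)^3}.$$

Thus (H) holds exactly when $\alpha_0\ge\alpha_1$. It fails for every bounded path-loss function. When it fails, there are gains and a threshold for which alternating short and long gaps beat the lattice of the same density.

Theorem 1 gives the largest possible average rate. To express it, we use the MGF identity of [13], which is applied to cellular networks in [14].

**Corollary 1.** Assume (H). Let the gains be independent, with MGF $\mathcal M_0$ for $g_0$ and $\mathcal M_I$ for the others. Then the maximum of $\mathcal R$ over all deployments is

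$$\mathcal R^*=\frac{2\lambda}{F}\int_0^{\frac1{2\lambda}}\!\int_0^\infty\frac{1-\mathcal M_0(z\ell(x))}{z}\,e^{-z\sigma^2}\prod_{j\ne0}\mathcal M_I\!\left(z\ell\!\left(\left|\tfrac{jF}{\lambda}-x\right|\right)\right)dz\,dx. \tag{6}$$

*Proof:* Since $F\mathcal R=\int_0^\infty \mathrm P_{\rm cov}(\theta)(1+\theta)^{-1}d\theta$, (5) gives $\mathcal R\le\mathcal R^*$. Formula (6) follows from (3), Tonelli's theorem and

$$\ln\left(1+\frac XY\right)=\int_0^\infty e^{-zY}\left(1-e^{-zX}\right)\frac{dz}{z}.\qquad\square$$

### A. Uniqueness of the Optimal Deployment

**Theorem 2.** Let $F=1$ and $\ell(r)=r^{-\alpha}$ with $\alpha>1$. Suppose that, almost surely, all gains are positive and $\sum_{j\ne0}g_j|j|^{-\alpha}<\infty$. Then equality holds in (5) for all $\theta$ if and only if

- $\Phi$ has the law of $\Phi^*$, when $\sigma^2>0$;
- almost every realization of $\Phi$ is equally spaced, with a possibly random spacing, when $\sigma^2=0$.

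If $\mathcal R^*<\infty$, the same conditions characterize $\mathcal R=\mathcal R^*$.

*Proof:* See Appendix C. □

### B. Comparison of Irregular Deployments

The same argument orders renewal deployments by the variability of their gaps.

**Corollary 2.** Assume (H) and $F=1$. Let $\Phi$ and $\Phi'$ be stationary renewal processes whose gaps satisfy $G\le_{\rm cx}G'$. Then $\mathrm P'_{\rm cov}(\theta)\le \mathrm P_{\rm cov}(\theta)$ for every $\theta$.

*Proof:* See Appendix A. □

**Remark 3.** If $X$ is exponential and $0<c<1$, then $c\,\mathbb E\{X\}+(1-c)X\le_{\rm cx}X$. Hence the hard-core deployment with shifted exponential gaps lies between the PPP and the lattice, for every fading law and threshold.

## IV. Performance of Individual Users

The metrics of Section III average over both the fading and the location of the user. A deployment could be best on average and still serve fewer users reliably. We therefore consider

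$$Y=\mathbb E\{f(\mathrm{SINR})\mid x,G,D\} \tag{7}$$

for two choices of $f$. With $f(v)=\mathbf 1\{v\ge\theta\}$, $Y$ is the reliability of the link, and its complementary distribution is the meta distribution [15]. With $f(v)=\ln(1+v)$, $Y/F$ is the ergodic rate of the user.

**Theorem 3.** Let $\ell(r)=r^{-\alpha}$. Suppose that the gains are positive and that every finite subvector of $(\ln g_j)_{j\in\mathbb Z}$ has a log-concave law. Then, for both choices of $f$, all $F$ and $\sigma^2$, and every deployment,

$$\Pr\{Y\ge y\}\le\Pr\{Y^*\ge y\}\qquad\text{for all }y>0. \tag{8}$$

*Proof:* See Appendix D. □

**Remark 4.** The hypothesis holds for independent Rayleigh or Nakagami-$m$ fading and for correlated Log-Normal shadowing. It also holds for their products, because convolution preserves log-concavity. For these channels, the regular network maximizes the cell-edge, median and average rates at the same time.

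## V. Closed-Form Examples and Higher Dimensions

*a) Optimal coverage.* Let $F=1$, $\sigma^2=0$ and $\alpha=2$, with i.i.d. Rayleigh fading. By scaling, take $\lambda=1$. Given $x$, the coverage probability of the lattice is $\prod_{j\ne0}\left(1+\theta x^2/(j-x)^2\right)^{-1}$. The product formula for the sine gives

$$\prod_{j\in\mathbb Z}\left(1+\frac{y^2}{(j-x)^2}\right)=1+\frac{\sinh^2\pi y}{\sin^2\pi x}.$$

Every deployment therefore satisfies the sharp bound

$$\mathrm P_{\rm cov}(\theta)\le2(1+\theta)\int_0^{1/2}\frac{\sin^2\pi x}{\sin^2\pi x+\sinh^2(\pi x\sqrt\theta)}\,dx .$$

*b) Maximum deployment gain.* For $F=1$, the Mean Interference-to-Signal Ratio (MISR) of [4] equals $\mathbb E\{1/\mathrm{SINR}\}$ with unit gains and $\sigma^2=0$. By Theorem 1, for every $\alpha>1$,

$$\min_\Phi\,\mathrm{MISR}=2\int_0^{1/2}x^\alpha\sum_{j\ne0}|j-x|^{-\alpha}\,dx .$$

The PPP on the line has MISR $1/(\alpha-1)$. For $\alpha=2$, the minimum is

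$$\frac2\pi\int_0^{\pi/2}\frac{t^2}{\sin^2t}\,dt-1=2\ln2-1.$$

The largest deployment gain is then exactly $1/(2\ln2-1)$, or about 4.13 dB.

*c) Higher dimensions.* Our proofs rely on the linearity of the distances (1), which is special to the line. The conclusion itself depends on the dimension.

**Proposition 1.** Consider stationary deployments of unit density in $\mathbb R^3$, with nearest-BS association, one band, unit gains and $\ell(r)=r^{-\alpha}$, $\alpha>3$. No deployment maximizes $\mathrm P_{\rm cov}(\theta)$ for all $\theta$ and $\sigma^2$ simultaneously.

*Proof:* See Appendix E. □

## VI. Conclusion

We have proved that equal spacing with cyclic reuse is the optimal stationary design of a linear cellular network with power-law path loss, whatever the fading, and we have characterized the smooth path-loss functions for which this remains true. Under the usual fading models, the optimality holds for every percentile of users. In three dimensions no single optimal design exists. The corresponding conjecture for the hexagonal grid in the plane is not settled by these arguments.

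## Appendix A: Proof of Sufficiency in Theorem 1 and of Corollary 2

Assume (H). Since $h$ is positive and convex with $h(0^+)=0$, its derivative is non-negative and non-decreasing, and $h(r)\le h(1)r$ on $(0,1]$. As $(\ln\ell)'=-1/h$, it follows that $\ell(0^+)=\infty$. So $\ell$ is a decreasing bijection of $(0,\infty)$. Differentiating $\ell'=-\ell/h$ gives

$$\ell''=\frac{(1+h')\,\ell}{h^2}>0,\qquad \frac{(\ell')^2}{\ell''}=\frac{\ell}{1+h'}. \tag{9}$$

Fix the gains and $\theta$. Put $w_0=\theta\sigma^2/g_0$, $w_j=\theta g_j/g_0$ for $j\ne0$, and $J_n=\{j:1\le|j|\le n\}$.

**Lemma 2.** The following set is convex:

$$\mathcal C_n=\Big\{(x,u):\ 0<x\le\min_{j\in J_n}u_j,\quad \ell(x)\ge w_0+\sum_{j\in J_n}w_j\ell(u_j)\Big\}.$$

*Proof:* The claim is clear if all the weights vanish. Otherwise, define on $(0,\infty)^{J_n}$

$$\rho(u)=\ell^{-1}\Big(w_0+\sum_{j\in J_n}w_j\ell(u_j)\Big),\qquad \mu(u)=\min_{j\in J_n}u_j .$$

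Then $\mathcal C_n=\{0<x\le m(u)\}$ with $m=\min(\rho,\mu)$, so it suffices to show that $m$ is concave. Restrict all three functions to a segment $u+tv$, $0\le t\le1$, and denote derivatives in $t$ by dots. We have

$$\ell'(\rho)\dot\rho=\sum_jw_j\ell'(u_j)v_j,\qquad \ell'(\rho)\ddot\rho=Q-\ell''(\rho)\dot\rho^2,$$

where $Q=\sum_jw_j\ell''(u_j)v_j^2$.

Suppose that $\rho\le\mu$ at some $t$. Then $h'(u_j)\ge h'(\rho)$ for all $j$, and the Cauchy–Schwarz inequality and (9) give

$$\big(\ell'(\rho)\dot\rho\big)^2\le Q\sum_j\frac{w_j\ell(u_j)}{1+h'(u_j)}\le Q\,\frac{\ell(\rho)}{1+h'(\rho)}=Q\,\frac{\ell'(\rho)^2}{\ell''(\rho)} .$$

Hence $\ell'(\rho)\ddot\rho\ge0$, that is, $\ddot\rho\le0$. So $\rho$ is concave near every point at which $\rho<\mu$.

Let $c$ be the affine function of $t$ that agrees with $m$ at $0$ and $1$. Suppose that $m-c$ has a negative minimum, and let $t_0\in(0,1)$ be its smallest minimizer.

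- If $m(t_0)=\mu(t_0)$, the concave function $\mu-c\ge m-c$ attains its minimum at an interior point. It is then constant and negative, which contradicts $\mu(0)\ge c(0)$.
- Otherwise, $m-c=\rho-c$ is concave near $t_0$. It is then constant near $t_0$, which contradicts the choice of $t_0$.

Thus $m\ge c$, and $m$ is concave. □

For a geometry $(G,D)$, consider

$$x\longmapsto\frac{w_0}{\ell(x)}+\sum_{j\in J_n}w_j\frac{\ell(u_j(x))}{\ell(x)},\qquad 0<x\le G/2. \tag{10}$$

This function is continuous and tends to zero as $x\to0$. It is also non-decreasing. This is clear for the noise term and the forward terms. For a backward term, the logarithmic derivative is $1/h(x)-1/h(u_j(x))\ge0$.

The set on which (10) is at most one is therefore an interval $(0,R_n]$ with $R_n>0$. The numbers $R_n$ decrease to a limit $R=R(G,D)\ge0$, which is the reach. For $0<x\le G/2$, we have $\mathrm{SINR}\ge\theta$ if and only if $x\le R$. By (3),

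$$\Pr\{\mathrm{SINR}\ge\theta\mid g\}=2\lambda\,\mathbb E^0\{R\}. \tag{11}$$

**Lemma 3.** Let $(G,D)$ be a random geometry and $(\bar G,\bar D)$ a deterministic one, with $\mathbb E\{G\}\le\bar G$ and $\mathbb E\{D_j\}\le\bar D_j$ for all $j$. Then

$$\mathbb E\{R(G,D)\}\le R(\bar G,\bar D).$$

*Proof:* The vector $\big(R_n,(u_j(R_n))_{j\in J_n}\big)$ is integrable and takes values in the finite-dimensional convex set $\mathcal C_n$. Its mean therefore belongs to $\mathcal C_n$.

Put $a=\mathbb E\{R_n\}\le\bar G/2$. By (1), $\mathbb E\{u_j(R_n)\}\le\bar u_j(a)$, where $\bar u_j$ is formed from $\bar D$. Increasing the coordinates $u_j$ preserves membership in $\mathcal C_n$, so $(a,\bar u(a))\in\mathcal C_n$. Hence

$$\mathbb E\{R\}\le a\le R_n(\bar G,\bar D).$$

Let $n\to\infty$. □

By (4) and Lemma 3, $\mathbb E^0\{R\}\le R^*$. Inserting this in (11) and averaging over the gains proves (5).

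For Corollary 2, Strassen's theorem [16] provides a coupling of the two gap laws with $\mathbb E\{G'\mid G\}=G$. Independent copies of this pair give the two Palm gap sequences. Given the first sequence, the second geometry has mean $(G,D)$. Lemma 3, applied conditionally, gives $\mathbb E^0\{R'\}\le\mathbb E^0\{R\}$. The two densities are equal, so (11) finishes the proof. □

## Appendix B: Proof of Necessity in Theorem 1

Take $F=1$, $\sigma^2=0$, $g_0=g_1=1$ and all other gains zero. For $\theta>1$, the covered length on one side of a gap of length $a$ is

$$R(a)=\sup\{x\in(0,a/2]:\ \ell(x)\ge\theta\,\ell(a-x)\}.$$

Compare the lattice of spacing $a$ with the uniformly shifted deployment whose gaps alternate between $a-\eta$ and $a+\eta$. Both have density $1/a$. By (3), inequality (5) requires

$$R(a-\eta)+R(a+\eta)\le2R(a),\qquad 0<\eta<a. \tag{12}$$

Given $0<r<s$, choose $\theta=\ell(r)/\ell(s)$ and $a=r+s$. Then $R(a)=r$. By the implicit function theorem, $R$ is twice continuously differentiable near $a$, with

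$$R'(a)=\frac{h(r)}{h(r)+h(s)},\qquad R''(a)=\frac{h(r)h(s)\,[h'(r)-h'(s)]}{[h(r)+h(s)]^3}.$$

So (12) forces $h'(r)\le h'(s)$, and $h$ is convex.

The limit $h(0^+)$ thus exists in $[0,\infty]$. If it is positive, then $1/h$ is bounded near zero and $\ell(0^+)<\infty$. Choose any $a$ and put $\theta=\ell(0^+)/\ell(a)>1$. Then $R(a)=0$, whereas $R(a+\eta)>0$. This contradicts (12), so $h(0^+)=0$. □

## Appendix C: Proof of Theorem 2

For a power law, introduce the ratios

$$s_0(x)=\frac1x,\qquad s_j(x)=\frac{u_j(x)}{x}\quad(j\ne0). \tag{13}$$

They all decrease with $x$, and $\mathrm{SINR}\ge\theta$ reads $\sum_{j\in\mathbb Z}w_js_j(x)^{-\alpha}\le1$.

Let $T$ be a function of the geometry with $0\le T\le G/2$ and $\bar T=\mathbb E^0\{T\}>0$. Let $\tilde{\mathbb E}$ denote expectation under the probability $(T/\bar T)\,\mathrm P^0$. For $j\ne0$, we have $\tilde{\mathbb E}\{s_j(T)\}=\mathbb E^0\{u_j(T);\,T>0\}/\bar T$. Also, $\tilde{\mathbb E}\{s_0(T)\}=\mathrm P^0\{T>0\}/\bar T$. By (1) and (4),

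$$\tilde{\mathbb E}\{s_j(T)\}\le s_j^*(\bar T)\qquad\text{for all }j\in\mathbb Z, \tag{14}$$

and the inequality is strict if $\mathrm P^0\{T=0\}>0$.

Suppose that equality holds in (5) for all $\theta$. Appendix A gives $\mathbb E^0\{R\}\le R^*$ for every choice of the gains. We can therefore fix positive gains, with $\sum_{j\ne0} g_j|j|^{-\alpha}<\infty$, such that $\mathbb E^0\{R\}=R^*$ for all integer $\theta$.

The function $x\mapsto\sum_jw_js_j^*(x)^{-\alpha}$ is continuous on $(0,1/(2\lambda)]$, tends to zero as $x\to0$, and is proportional to $\theta$. For a large integer $\theta$, we thus have $0<R^*<1/(2\lambda)$, and the function equals one at $R^*$. Jensen's inequality and (14) with $T=R$ give

$$1\ge\sum_jw_j\,\tilde{\mathbb E}\{s_j(R)^{-\alpha}\}\ge\sum_jw_j\big(\tilde{\mathbb E}\{s_j(R)\}\big)^{-\alpha}\ge\sum_jw_j\,s_j^*(R^*)^{-\alpha}=1 .$$

Equality holds throughout. Hence $R>0$ almost surely and, by strict convexity of $s^{-\alpha}$, $s_j(R)=s_j^*(R^*)$ almost surely whenever $w_j>0$.

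For $j\ne0$, this says $D_j=|j|R/(\lambda R^*)$, so the BSs are equally spaced. If $\sigma^2>0$, the term $j=0$ also gives $R=R^*$, so the spacing is $1/\lambda$. Conversely, if $\sigma^2=0$, the SINR law of a lattice does not depend on its spacing.

Finally, if $\mathcal R=\mathcal R^*<\infty$, then equality holds in (5) for almost every $\theta$. By left-continuity it holds for every $\theta$. □

## Appendix D: Proof of Theorem 3

Keep only the interferers in $J_n$. With the ratios (13), the corresponding version of (7) is $Y_n=\Psi_n(s(x))$, where

$$\Psi_n(s)=\mathbb E\left\{f\left(\frac{g_0}{\sigma^2s_0^{-\alpha}+\sum_{j\in J_n}g_js_j^{-\alpha}}\right)\right\}.$$

This function is non-decreasing in each coordinate. It is finite, because log-concave laws have finite moments.

*Step 1: Convexity of the level sets.* Put $t_j=\ln s_j$ and $\gamma_j=\ln g_j$. The logarithm of the argument of $f$ is

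$$\gamma_0-\ln\Big(\sigma^2e^{-\alpha t_0}+\sum_{j\in J_n}e^{\gamma_j-\alpha t_j}\Big),$$

which is jointly concave in $(t,\gamma)$. The map $z\mapsto f(e^z)$ is non-decreasing and log-concave. For the indicator this is clear, and for $\ln(1+e^z)$ log-concavity reduces to $\ln(1+e^z)\le e^z$. The integrand is therefore jointly log-concave.

Prékopa's theorem [17] states that integrating out some variables of a log-concave function preserves log-concavity. Applied on the affine support of $\gamma$, it shows that $\Psi_n$ is log-concave in $t$.

The set $\mathcal K_n=\{s:\Psi_n(s)\ge y\}$ is thus closed under coordinatewise weighted geometric means. It is also closed under increasing any coordinate. Since arithmetic means dominate geometric means, $\mathcal K_n$ is convex.

*Step 2: Averaging.* Let $L_n=\sup\{x\in(0,G/2]:s(x)\in\mathcal K_n\}$. The ratios decrease with $x$, so (3) gives

$$\Pr\{Y_n\ge y\}=2\lambda\,\mathbb E^0\{L_n\}.$$

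We may assume that this is positive. For $0<\varepsilon<1$, take $T=(1-\varepsilon)L_n$ in (14), whose derivation is valid for every $F$.

On $\{T>0\}$, we have $s(T)\in\mathcal K_n$. By convexity, $\tilde{\mathbb E}\{s(T)\}\in\mathcal K_n$, and then $s^*(\bar T)\in\mathcal K_n$ by (14). Since $\bar T\le1/(2\lambda)$, it follows that $\bar T\le L_n^*$. Letting $\varepsilon\to0$ gives

$$\Pr\{Y_n\ge y\}\le\Pr\{Y_n^*\ge y\}.$$

*Step 3: Removing the truncation.* Both choices of $f$ are right-continuous, so $Y_n\downarrow Y$ by dominated convergence. The events $\{Y_n\ge y\}$ therefore decrease to $\{Y\ge y\}$, and likewise for the regular network. This proves (8). □

## Appendix E: Proof of Proposition 1

Let $x$ be the distance from the origin to the nearest BS. The interference $I$ is almost surely finite by Campbell's formula, since $\alpha>3$. Fix $r>0$ and take $\sigma^2=r^{-\alpha}/\theta$. The coverage event is then $\{x^{-\alpha}\ge r^{-\alpha}+\theta I\}$, which increases to $\{x<r\}$ as $\theta\downarrow0$. A deployment $\Phi$ that is optimal for all $\theta$ and $\sigma^2$ would therefore maximize $\Pr\{x<r\}$ for every $r$.

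The face-centered cubic lattice of unit density has packing radius $r_1=2^{-5/6}$. Comparison with it shows that $\Pr\{x<r_1\}$ is at least the volume of a ball of radius $r_1$. This volume is the mean number of points of $\Phi$ in the ball. Hence, almost surely, every open ball of radius $r_1$ with rational center contains at most one point. The points of $\Phi$ are thus at least $2r_1$ apart.

The body-centered cubic lattice of unit density has covering radius $r_2=2^{1/3}\sqrt5/4$. Comparison with it gives $\Pr\{x<r_2\}=1$. So the covering radius of $\Phi$ is almost surely at most $r_2$.

Böröczky's theorem [18] states that a subset of $\mathbb R^3$ with mutual distances at least $2r_1$ has covering radius at least $\sqrt{5/3}\,r_1$. However,

$$\frac{r_2}{r_1}=\frac{2^{7/6}\sqrt5}{4}<1.26<\sqrt{5/3},$$

which is a contradiction. □
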